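\documentclass[11pt]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSb}{\overline{\mathcal{S}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the equivalence of four sufficient conditions for the Symmetric Nonnegative Inverse Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Symmetric Nonnegative Inverse Eigenvalue Problem (SNIEP) asks which lists of real numbers occur as spectra of symmetric matrices with nonnegative entries. Ellard and \v{S}migoc showed that the method of Soules, their own recursive method, C-realisability and the criteria of Soto all produce the same lists, and that the first two also produce the same diagonals.

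We give a short, self-contained proof of this theorem. It rests on one operation on the diagonal, which replaces two entries $x,y\geq\mu$ by $x+y-\mu$, and on an exchange argument showing that such operations can always be performed in non-decreasing order of $\mu$.
\end{abstract}

\begin{keyword}
Nonnegative matrices \sep Symmetric Nonnegative Inverse Eigenvalue Problem \sep Soules matrix \sep C-realisability
\MSC[2010] 15A18 \sep 15A29
\end{keyword}

\end{frontmatter}

\section{Introduction}

A list of real numbers is \emph{symmetrically realisable} when some symmetric matrix with nonnegative entries has that list as its spectrum. Describing these lists is the \emph{Symmetric Nonnegative Inverse Eigenvalue Problem} (SNIEP). The problem is open, and much of the work on it concerns sufficient conditions.

Three broad conditions arose from different ideas. Soules \cite{Soules}, followed by Elsner, Nabben and Neumann \cite{ENN}, prescribed the eigenvectors of the realising matrix. Borobia, Moro and Soto \cite{BMS} defined C-realisability, originally for matrices which need not be symmetric, by means of three operations on lists. Soto \cite{Soto} defined a hierarchy of inequalities $\bS_1,\bS_2,\ldots$. Ellard and \v{S}migoc \cite{ES} added a fourth condition, based on a construction of \v{S}migoc \cite{Smigoc}, and proved that all four are equivalent.

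In this paper, we give a simpler proof of their theorem, including its statement about diagonals. The idea is to replace their recursive definition by a sequence of \emph{merges}, each of which combines two diagonal entries and uses up one eigenvalue. Two consecutive merges which are out of order can be exchanged, so the eigenvalues can be used from the smallest to the largest. The first merge then corresponds to the last column of a Soules matrix, and the last merge gives the partition required by Soto's criteria. The proof uses only the definitions of the four conditions, and no result from the literature.

Section \ref{sec:prelim} recalls the four conditions and proves two elementary lemmas about them. Merges are introduced in Section \ref{sec:merge}, and the equivalence is proved in Section \ref{sec:main}. In Section \ref{sec:lit}, we compare the proof with earlier work and give an application to a question of Borobia and Canogar \cite{BC}.

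\section{Preliminaries and notation}\label{sec:prelim}

Lists are unordered and may have repeated entries, and $(\alpha,\beta)$ denotes the union of the lists $\alpha$ and $\beta$, with multiplicities. In the notation $(\rho;\tau)$, the number $\rho$ is a largest entry and $\tau$ is the list, possibly empty, of the other entries. When we write $\sigma=(\lambda_1,\ldots,\lambda_n)$, we assume $\lambda_1\geq\cdots\geq\lambda_n$ and put $\Lambda:=\diag(\lambda_1,\ldots,\lambda_n)$. The letter $a$ always denotes a list of nonnegative numbers, which plays the role of the diagonal. Inequalities between matrices are entrywise.

\subsection{The method of Soules}

\begin{defin}[\cite{ENN,ES}]
An orthogonal $n\times n$ matrix $R$ is a \emph{Soules matrix} if its first column is positive and $R\Lambda R^T\geq0$ whenever $\lambda_1\geq\cdots\geq\lambda_n\geq0$.

For a real list $\sigma$, we write $\sigma\in\cS_n(a)$ if $R\Lambda R^T$ has diagonal $a$ for some Soules matrix $R$. We write $\sigma\in\cSb_n(a)$ if $\sigma$ and $a$ can be split into \emph{blocks} $\sigma_1,\ldots,\sigma_k$ and $a^{(1)},\ldots,a^{(k)}$ with $\sigma_i\in\cS_{n_i}(a^{(i)})$ for all $i$. Finally, $\sigma\in\cSb_n$ means that $\sigma\in\cSb_n(a)$ for some $a$.
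\end{defin}

Permuting the rows of a Soules matrix gives a Soules matrix, and the only one of order $1$ is $[1]$. The next lemma is a recursive form of the classification in \cite{ENN}.

\begin{lem}\label{lem:soules}
Up to the order of their rows, the Soules matrices of order $n\geq2$ are exactly the matrices
\begin{equation}\label{eq:R}
R=\begin{bmatrix}U&0\\ su^T&t\\ tu^T&-s\end{bmatrix},\qquad s,t>0,\quad s^2+t^2=1,
\end{equation}
for which $Q=\left[\begin{smallmatrix}U\\u^T\end{smallmatrix}\right]$ is a Soules matrix of order $n-1$.
\end{lem}

\begin{proof}
For an orthogonal matrix $R$ with columns $r_1,\ldots,r_n$, put $P_k(R):=\sum_{j\leq k}r_jr_j^T$, so that $P_n(R)=I$. The matrices $\Lambda$ with $\lambda_1\geq\cdots\geq\lambda_n\geq0$ are the nonnegative combinations of the matrices $I_k\oplus0$. Hence $R$ is a Soules matrix if and only if $r_1>0$ and $P_k(R)\geq0$ for all $k<n$.

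Equation (\ref{eq:R}) says that $R=G(Q\oplus1)$, where $G:=I_{n-2}\oplus\left[\begin{smallmatrix}s&t\\t&-s\end{smallmatrix}\right]$ is orthogonal. For $k<n$, we obtain $P_k(R)$ from $P_k(Q)$ by duplicating the last row and column and multiplying the two copies by $s$ and $t$. The first columns of $R$ and $Q$ are related in the same way. Thus $R$ is a Soules matrix if and only if $Q$ is.

It remains to put an arbitrary Soules matrix $R$ in the form (\ref{eq:R}). Since $I-r_nr_n^T=P_{n-1}(R)\geq0$, the vector $r_n$ has at most one positive and at most one negative entry. It has one of each, because it is orthogonal to $r_1>0$. After permuting rows, $r_n=(0,\ldots,0,t,-s)^T$ is the last column of a matrix $G$ as above. Then $G^TR$ is orthogonal with last column $(0,\ldots,0,1)^T$, so it has the form $Q\oplus1$.
\end{proof}

In (\ref{eq:R}), suppose that $Q\diag(\lambda_1,\ldots,\lambda_{n-1})Q^T$ has diagonal $(b,c)$, where $c=\sum_ju_j^2\lambda_j$ is the last entry and $b$ is the list of the others. Then $R\Lambda R^T$ has diagonal $(b,x,y)$, where
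\begin{equation}\label{eq:xy}
x=\lambda_n+s^2(c-\lambda_n),\qquad y=\lambda_n+t^2(c-\lambda_n).
\end{equation}

\subsection{The recursive method of Ellard and \v{S}migoc}

\begin{defin}[\cite{ES}]\label{def:H}
We write $(\rho)\in\cH_1(a_1)$ if $\rho=a_1$, and $(\rho;\mu)\in\cH_2(a_1,a_2)$ if $\rho\geq\max\{a_1,a_2\}$ and $\rho+\mu=a_1+a_2$. For $n\geq3$, we write $(\rho;\tau)\in\cH_n(a)$ if there are $c\geq0$ and splittings $\tau=(\alpha,\beta)$ and $a=(a',a'')$ such that
\[
(\rho;\alpha)\in\cH_{k+1}(a',c)\quad\text{and}\quad(c;\beta)\in\cH_{n-k}(a'')
\]
for some $1\leq k\leq n-2$. Again, $\sigma\in\cH_n$ means that $\sigma\in\cH_n(a)$ for some $a$. We omit the subscript when the length does not matter.
\end{defin}

\subsection{C-realisability}

\begin{defin}[\cite{BMS}]
A list is \emph{C-realisable} if it can be built from copies of $(0)$ by the following operations, in which $\epsilon\geq0$ is arbitrary:
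\begin{itemize}
\item[(C1)] take the union of two lists;
\item[(C2)] replace $(\rho;\tau)$ by $(\rho+\epsilon;\tau)$;
\item[(C3)] replace $(\rho;\mu,\tau)$ by $(\rho+\epsilon;\mu\pm\epsilon,\tau)$.
\end{itemize}
\end{defin}

Operation (C3) is the perturbation of Guo \cite{Guo}. Clearly $(x)$ is C-realisable for $x\geq0$. So is $(x;y)$ for $x\geq|y|$, by way of $(0;0)$ and $(|y|;y)$.

\begin{lem}\label{lem:absorb}
If $(x;\alpha)$ and $(\mu+\epsilon;\beta)$ are C-realisable, where $\mu\leq x$ and $\epsilon\geq0$, then so is $(x+\epsilon;\mu,\alpha,\beta)$.
\end{lem}

\begin{proof}
Take the union. The larger of $x$ and $\mu+\epsilon$ is a largest entry, so we may use (C3) to raise it while lowering the other to $\mu$. The sum of these two entries is preserved.
\end{proof}

In this situation, we say that $(x;\alpha)$ \emph{absorbs} the list $(\mu,\beta)$ at \emph{cost} $\epsilon$.

\subsection{The criteria of Soto}\label{sec:soto}

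We state the criteria of \cite{Soto} as they are used in \cite{ES}. Put $T_i:=\lambda_i+\lambda_{n+1-i}$ for $2\leq i\leq\lfloor n/2\rfloor$ and, if $n\geq3$ is odd, $T_{(n+1)/2}:=\min\{\lambda_{(n+1)/2},0\}$. The list $\sigma=(\lambda_1,\ldots,\lambda_n)$ satisfies $\bS_1$ if
\begin{equation}\label{eq:S1}
\lambda_1\geq-\lambda_n-\sum_{T_i<0}T_i.
\end{equation}

Suppose $\bS_p$ has been defined. The \emph{negativity} $\cN_p(\rho;\tau)$ is the least $\epsilon\geq0$ for which $(\rho+\epsilon;\tau)$ satisfies $\bS_p$. If $(\rho;\tau)$ satisfies $\bS_p$, its \emph{margin} $\cM_p(\rho;\tau)$ is the greatest $\epsilon\geq0$ for which $\rho-\epsilon$ is still a largest entry and $(\rho-\epsilon;\tau)$ satisfies $\bS_p$. The list $\sigma$ satisfies $\bS_{p+1}$ if it splits into $r\geq1$ lists $\sigma_i=(\mu_i;\tau_i)$, with $\mu_1=\lambda_1$ and all $\mu_i\geq0$, such that $\sigma_1$ satisfies $\bS_p$ and
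\begin{equation}\label{eq:Sp}
\lambda_1\geq\gamma+\sum_{i=2}^r\cN_p(\sigma_i),\qquad
\gamma:=\max\{\lambda_1-\cM_p(\sigma_1),\mu_2,\ldots,\mu_r\}.
\end{equation}

Taking $r=1$ shows that $\bS_p$ implies $\bS_{p+1}$. Also, for fixed $\tau$, the numbers $\lambda_1$ for which $(\lambda_1;\tau)$ satisfies $\bS_p$ form a half-line $[\theta,\infty)$, so the extrema above exist. This is clear for $p=1$. If it holds for $p$, then $\lambda_1-\cM_p(\sigma_1)$ depends only on $\tau_1$. Hence each of the finitely many admissible splittings imposes a fixed lower bound on $\lambda_1$, and it holds for $p+1$.

\section{A merging approach to the SNIEP}\label{sec:merge}

\begin{defin}
A \emph{merge} with \emph{label} $\mu\in\mathbb{R}$ removes from a list of nonnegative numbers two entries $x,y\geq\mu$, its \emph{inputs}, and inserts the \emph{output} $x+y-\mu$. A \emph{reduction} of $a$ is a sequence of merges which turns $a$ into a single number $\rho$. Its \emph{spectrum} is $(\rho;\tau)$, where $\tau$ is the list of labels. The reduction is \emph{sorted} if its labels occur in non-decreasing order.
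\end{defin}

The output of a merge is at least as large as both inputs and the label. Hence the lists stay nonnegative, and $\rho$ is indeed a largest entry of the spectrum. The spectrum has the same sum as $a$. Each number occurring in a reduction is itself the result of a reduction of a sublist of $a$, formed by the merges which feed into that number. The two inputs of a merge come from disjoint sublists.

\begin{lem}\label{lem:H}
A list belongs to $\cH_n(a)$ if and only if it is the spectrum of a reduction of $a$.
\end{lem}

\begin{proof}
For $n\leq2$ this restates Definition \ref{def:H}. For $n\geq3$ we use induction. Given splittings as in that definition, first reduce $a''$ to $c$ and then reduce $(a',c)$ to $\rho$. Conversely, given a reduction, let $a''$, $\beta$ and $c$ be the inputs, the label and the output of its first merge.
\end{proof}

We use Lemma \ref{lem:H} from now on without comment. The next lemma is the key step.

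\begin{lem}\label{lem:sort}
Every list in $\cH_n(a)$ is the spectrum of a sorted reduction of $a$.
\end{lem}

\begin{proof}
Suppose a merge with label $\mu$ is immediately followed by one with label $\nu<\mu$. It suffices to obtain the same effect using the label $\nu$ first and $\mu$ second, since finitely many such exchanges sort the labels.

If the second merge does not use the output of the first, swap them. Otherwise, the first has inputs $x,y\geq\mu$, and the second has inputs $x+y-\mu$ and some $z\geq\nu$. Instead, merge $y$ and $z$ with label $\nu$, which is allowed as $y\geq\mu>\nu$. The output is at least $y\geq\mu$, so it can be merged with $x$ with label $\mu$. In both orders, the result is $x+y+z-\mu-\nu$.
\end{proof}

\begin{lem}\label{lem:closed}
The class $\cH$ is closed under \textup{(C1)}, \textup{(C2)} and \textup{(C3)}. Moreover, the union of a list in $\cH(a')$ and a list in $\cH(a'')$ is in $\cH(a',a'')$.
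\end{lem}

\begin{proof}
For the union, carry out both reductions, with results $\rho\geq\rho'$, and merge $\rho$ and $\rho'$ with label $\rho'$. The output is $\rho$.

If an input of a merge is raised by $\epsilon$, the merge is still allowed and its output rises by $\epsilon$. A rise of $\epsilon$ at any point is therefore passed along to the final number. Raising one entry of $a$ gives (C2).

For (C3), consider the merge with label $\mu$. Changing its label to $\mu-\epsilon$ is allowed, and raises its output by $\epsilon$. Alternatively, raise both of its inputs by $\epsilon$, by raising one entry in each of the sublists of $a$ from which they come. The label may now be changed to $\mu+\epsilon$, and again the output rises by $\epsilon$.
\end{proof}

\section{The equivalence theorem}\label{sec:main}

\begin{thm}[Ellard and \v{S}migoc \cite{ES}]\label{thm:main}
For a real list $\sigma=(\lambda_1,\ldots,\lambda_n)$, these four conditions are equivalent:
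\begin{itemize}
\item[\textup{(i)}] $\sigma\in\cSb_n$;
\item[\textup{(ii)}] $\sigma\in\cH_n$;
\item[\textup{(iii)}] $\sigma$ is C-realisable;
\item[\textup{(iv)}] $\sigma$ satisfies $\bS_p$ for some $p$.
\end{itemize}
In addition, $\cSb_n(a)=\cH_n(a)$ for every list $a$ of $n$ nonnegative numbers.
\end{thm}

\begin{proof}
Parts 1 and 2 prove the last statement, and hence the equivalence of (i) and (ii). Both use induction on $n$, the case $n=1$ being trivial. Parts 3, 4 and 5 prove (iii) $\Rightarrow$ (ii) $\Rightarrow$ (iv) $\Rightarrow$ (iii).

\medskip
\underline{\textsc{Part 1}:} $\cSb_n(a)\subseteq\cH_n(a)$. By Lemma \ref{lem:closed}, it is enough to treat a single block $\sigma\in\cS_n(a)$. Write its Soules matrix in the form (\ref{eq:R}), so that $a=(b,x,y)$ as in (\ref{eq:xy}). Since $c$ is a weighted average of $\lambda_1,\ldots,\lambda_{n-1}$, we have $c\geq\lambda_n$. Hence $x,y\geq\lambda_n$ and $x+y-\lambda_n=c$. Thus a merge with label $\lambda_n$ turns $a$ into $(b,c)$, and in particular $c\geq0$. The matrix $Q$ shows that $(\lambda_1,\ldots,\lambda_{n-1})\in\cS_{n-1}(b,c)$, and the inductive hypothesis supplies the rest of the reduction.

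\medskip
\underline{\textsc{Part 2}:} $\cH_n(a)\subseteq\cSb_n(a)$. By Lemma \ref{lem:sort}, we may take a reduction whose first merge has label $\lambda_n$. Say that it turns $a=(b,x,y)$ into $(b,c)$, where $c=x+y-\lambda_n$. By induction, $(\lambda_1,\ldots,\lambda_{n-1})\in\cSb_{n-1}(b,c)$.

If one of the inputs equals $\lambda_n$, then the other equals $c$, and we add the new block $(\lambda_n)\in\cS_1(\lambda_n)$. Otherwise, $x-\lambda_n$ and $y-\lambda_n$ are positive with sum $c-\lambda_n$, so (\ref{eq:xy}) defines $s,t>0$ with $s^2+t^2=1$. Let $Q$ be the Soules matrix of the block whose diagonal contains $c$, with its rows ordered so that $c$ comes last. No eigenvalue of this block is less than $\lambda_n$. Hence the Soules matrix (\ref{eq:R}) adjoins $\lambda_n$ to this block and replaces $c$ by $x$ and $y$.

\medskip
\underline{\textsc{Part 3}:} (iii) implies (ii), by Lemma \ref{lem:closed} and the fact that $(0)\in\cH_1$.

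\medskip
\underline{\textsc{Part 4}:} (ii) implies (iv). We show by induction on $p$ that $(\lambda_1;\tau)\in\cH$ satisfies $\bS_p$ whenever $\tau$ has fewer than $p$ positive entries.

If $\tau$ has no positive entry, then (\ref{eq:S1}) says only that $\sum_i\lambda_i\geq0$. This is true, since $\sum_i\lambda_i=\sum_ia_i$. So $\bS_1$ holds, and hence so does every $\bS_p$.

Otherwise, $\lambda_2>0$ and $p\geq2$. The last merge of a sorted reduction has label $\lambda_2$. The reductions which produce its inputs $x$ and $y$ give lists $(x;\alpha),(y;\beta)\in\cH$ with
\begin{equation}\label{eq:split}
x,y\geq\lambda_2,\qquad\lambda_1=x+y-\lambda_2,\qquad\tau=(\lambda_2,\alpha,\beta).
\end{equation}
Both lists satisfy $\bS_{p-1}$ by induction. Put $\sigma_1:=(\lambda_1;\alpha)$ and $\sigma_2:=(\lambda_2;\beta)$. As $\lambda_1\geq x$, the list $\sigma_1$ satisfies $\bS_{p-1}$, and $\lambda_1-\cM_{p-1}(\sigma_1)\leq x$. Hence $\gamma\leq x$. Also $\cN_{p-1}(\sigma_2)\leq y-\lambda_2$. Therefore $\gamma+\cN_{p-1}(\sigma_2)\leq\lambda_1$, and $\bS_p$ holds.

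\medskip
\underline{\textsc{Part 5}:} (iv) implies (iii). We use induction on $p$. Let $\sigma$ satisfy $\bS_1$. If $\lambda_n\geq0$, then $\sigma$ is a union of nonnegative singletons, so assume $\lambda_n<0$, which forces $n\geq2$. Each $T_i$ corresponds to a piece of $\sigma$, namely the pair $(\lambda_i;\lambda_{n+1-i})$ or the middle entry $(\lambda_i)$. The pieces with $T_i\geq0$ are C-realisable. A piece with $T_i<0$ has $\lambda_i<-\lambda_{n+1-i}\leq-\lambda_n$, and it becomes C-realisable when $\lambda_i$ is raised by $-T_i$. By Lemma \ref{lem:absorb}, the C-realisable list $(-\lambda_n;\lambda_n)$ can absorb these pieces in turn, at costs $-T_i$. By (\ref{eq:S1}), its first entry is then at most $\lambda_1$. Raise that entry to $\lambda_1$ by (C2), and add the remaining pieces by (C1).

Now let $\sigma$ satisfy $\bS_{p+1}$, with the notation of (\ref{eq:Sp}). By induction, the lists $(\lambda_1-\cM_p(\sigma_1);\tau_1)$ and $(\mu_i+\cN_p(\sigma_i);\tau_i)$ are C-realisable. By (C2), so is $(\gamma;\tau_1)$. Since $\mu_i\leq\gamma$ for $i\geq2$, this list can absorb $\sigma_2,\ldots,\sigma_r$ in turn, at costs $\cN_p(\sigma_i)$. By (\ref{eq:Sp}), its first entry is then at most $\lambda_1$, and (C2) completes the construction.
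\end{proof}

\begin{cor}\label{cor:sym}
Each of the conditions \textup{(i)--(iv)} implies symmetric realisability.
\end{cor}

\begin{proof}
For a Soules matrix $R$, the matrix $R\Lambda R^T=\lambda_nI+R(\Lambda-\lambda_nI)R^T$ is nonnegative off the diagonal. If $\sigma\in\cSb_n(a)$, a direct sum of such matrices has spectrum $\sigma$ and diagonal $a$.
\end{proof}

\begin{ex}
The list $(7,5,-2,-4,-6)$ is the running example of \cite{ES}. It is the spectrum of the sorted reduction
\[
(0,0,0,0,0)\xrightarrow{-6}(6,0,0,0)\xrightarrow{-4}(6,0,4)\xrightarrow{-2}(6,6)\xrightarrow{5}(7).
\]
Reading from right to left, Part 2 builds a Soules matrix from $[1]$ by applying (\ref{eq:R}) with $s^2=\frac12,\frac14,\frac12,\frac12$. The last merge gives the lists $(6;-6)$ and $(6;-2,-4)$. Part 4 then shows that $\bS_2$ holds with $\sigma_1=(7;-6)$ and $\sigma_2=(5;-2,-4)$. In Part 5, the list $(6;-6)$ absorbs $\sigma_2$ at cost $1$.
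\end{ex}

\section{Comparison with the literature}\label{sec:lit}

We know of no earlier proof of Theorem \ref{thm:main} other than that of \cite{ES}, and our chain of implications follows theirs. In the numbering of the arXiv version of \cite{ES}, Lemma \ref{lem:sort} and (\ref{eq:split}) do the work of Theorems 3.4 and 3.9, while Lemma \ref{lem:closed} does the work of Observation 3.5, Lemma 3.7 and Theorem 3.8. The three theorems and the lemma are proved there by separate inductions, each with a case analysis. The proof in \cite{ES} also uses Fiedler's conditions for matrices of order three \cite{Fiedler}, the classification of Soules matrices by sequences of partitions \cite{ENN}, and an auxiliary class $\cH_n^*$ of irreducible lists. It refers to \cite{BMS} for the implication (iv) $\Rightarrow$ (iii). None of these is needed here. The savings come from treating the recursion as a sequence of merges, from the exchange argument, and from removing the last column of a Soules matrix instead of splitting the matrix at its second column.

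Several ingredients have earlier sources. The arithmetic of a merge is that of Fiedler's method for joining two symmetric matrices \cite{Fiedler}. The matrix (\ref{eq:R}) is a case of the construction of \cite{Smigoc}, and is used in \cite{ES} to enlarge Soules matrices. The projections $P_k$ go back to \cite{ENN}, and Part 5 is a form of the compensation argument of \cite{BMS}. The binary trees behind Soules matrices are studied in \cite{ENN,DLV}, and Mariju\'an and Moro \cite{MM1,MM2} give combinatorial characterisations of C-realisable lists. \v{S}migoc \cite{SmigocGuo} has recently shown that Guo's perturbation preserves symmetric realisability. This gives another proof that C-realisable lists are symmetrically realisable, but not the equivalence.

We close with an application which is not needed for Theorem \ref{thm:main}. Call a list \emph{simply C-realisable} if it can be built using (C3) only to lower nonpositive entries. By exchanging consecutive operations on lists, Borobia and Canogar \cite{BC} proved that this restriction loses nothing over the integers. They left the rational and real cases open. Sorted reductions settle both.

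\begin{cor}
Every C-realisable list is simply C-realisable.
\end{cor}

\begin{proof}
Let $(\rho;\tau)\in\cH_n$, and let $m$ be the largest entry of $(0,\tau)$. We show by induction on $n$ that for each $w\in[m,\rho]$ there is a simply C-realisable list $(w;\tau')$, where $\tau'$ is obtained from $\tau$ by raising negative entries, not beyond $0$, by a total of at most $\rho-w$. The case $w=\rho$ is the corollary.

It suffices to treat $w=m$. From there we increase the first entry, using (C3) to lower the raised entries back to their values in $\tau$, one at a time, and using (C2) once none remains.

If $m=0$, take all entries of $\tau'$ to be $0$. The total rise is at most $\rho$, because $(\rho;\tau)$ has nonnegative sum. If $m>0$, then $m=\lambda_2$, and we apply the inductive hypothesis with $w=m$ to the lists $(x;\alpha)$ and $(y;\beta)$ of (\ref{eq:split}). The union of the resulting lists is $(m;m,\alpha',\beta')$, and the total rise is at most $(x-m)+(y-m)=\rho-m$.
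\end{proof}

Every $\epsilon$ used in this construction is an integer combination of entries of the given list. Rational lists therefore need only rational steps, and integer lists only integer steps.

\end{document}
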